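\documentclass[reqno,a4paper,11pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,dsfont}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\1{\mathds{1}}
\newcommand\eps{\varepsilon}
\newcommand\D{\mathcal{D}}
\newcommand\F{\mathcal{F}}
\newcommand\HH{\mathcal{H}}
\newcommand\MM{\mathcal{M}}
\newcommand\NN{\mathcal{N}}
\newcommand\Sg{\mathcal{S}}
\newcommand\X{\mathcal{X}}
\newcommand\e{\operatorname{\mathbb{E}}}
\newcommand\p{\operatorname{\mathbb{P}}}
\newcommand\var{\operatorname{Var}}
\newcommand\TV{\operatorname{TV}}
\newcommand\artanh{\operatorname{artanh}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
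\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-a}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Separating measures from noise at the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fourier coefficients of a measure on the circle are observed with
independent Gaussian errors. How thin must a set carrying the measure be
for the measure to be recovered, or at least detected, with probability
one? Lev, Peled and Peres showed that the transition takes place at
Hausdorff dimension $1/2$. They asked what happens at this dimension, and
whether a finer gauge function describes the transition.

We answer both questions by an integral test, valid for every gauge
function. Detection fails at dimension $1/2$, and the critical gauge is
$\sqrt{r\log\log(1/r)}$. At this gauge the two problems separate. Positive
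measures with upper density at least $c$ admit detection if and only if
$c>1$, and admit recovery if and only if $c>2/\sqrt\pi$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\mu$ be a finite complex measure on $\T=\R/\Z$. An
observer is given the numbers $\widehat\mu(n)+\xi_n$, $n\in\Z$, where the
real and imaginary parts of the $\xi_n$ are independent $N(0,1)$
variables, and is told that $\mu$ belongs to a class $\X$. Can the
observer find $\mu$, or at least decide whether $\mu=0$?

We identify a measure with its sequence of Fourier coefficients, so that
the observation is $\mu+\xi$. The following notions are taken from Lev,
Peled and Peres \cite{LPP}.

\begin{definition}
The class $\X$ \emph{admits recovery} if some Borel map $T$ on $\C^\Z$
satisfies $\p(T(\mu+\xi)=\mu)=1$ for every $\mu\in\X$. The recovery is
\emph{uniform} if one event of probability one serves for all $\mu\in\X$.
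The class \emph{admits detection} if some Borel map $T$ satisfies
$\p(T(\xi)=0)=1$, and $\p(T(\mu+\xi)=1)=1$ for every $\mu\in\X$.
\end{definition}

Let $\F_\alpha$ be the class of measures carried by a Borel set of
Hausdorff dimension at most $\alpha$. The set is not known to the
observer.

\begin{theorem-a}[{\cite[Theorem 1.1]{LPP}}]
The class $\F_\alpha$ admits recovery for $\alpha<1/2$, while
$\F_\alpha\setminus\{0\}$ does not admit detection for $\alpha>1/2$.
\end{theorem-a}

The case $\alpha=1/2$, and the problem of locating the transition on the
scale of Hausdorff gauge functions, are posed in \cite[Section 10]{LPP}.

\subsection{} Our first result solves both problems. A \emph{gauge} is a
non-decreasing function $h:(0,1]\to(0,\infty)$ with $h(0+)=0$. No further
regularity is assumed. Let $\HH^h$ be the corresponding Hausdorff measure.
Denote by $\NN_h$ the class of finite complex measures carried by a Borel
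set of zero $\HH^h$ measure, and by $\Sg_h$ the class of those carried by
a Borel set of $\sigma$-finite $\HH^h$ measure. Consider the condition
\begin{equation}\label{eq:test}
\int_0^1\exp\Big(-\lambda\,\frac{h(r)^2}{r}\Big)\frac{dr}{r}<\infty.
\end{equation}

\begin{theorem}\label{thm:gauge}
Let $h$ be a gauge.
\begin{enumerate}
\item If \eqref{eq:test} holds for some $\lambda>0$, then $\NN_h$ admits
uniform recovery. Otherwise $\NN_h\setminus\{0\}$ does not admit
detection.
\item If \eqref{eq:test} holds for every $\lambda>0$, then $\Sg_h$ admits
uniform recovery. Otherwise $\Sg_h\setminus\{0\}$ does not admit
detection.
\end{enumerate}
\end{theorem}

The positive statements are proved in Section~\ref{sec:trunc} and the
negative ones in Section~\ref{sec:lower}. The choice $h(r)=\sqrt r$, for
which $\NN_h\subset\F_{1/2}$, settles the critical dimension.

\begin{corollary}
The class $\F_{1/2}\setminus\{0\}$ does not admit detection, and hence
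$\F_{1/2}$ does not admit recovery.
\end{corollary}

If $h(r)=\sqrt r\,(\log\log(1/r))^s$ for small $r$, then $\NN_h$ admits
recovery exactly when $s\ge1/2$, and $\Sg_h$ exactly when $s>1/2$. So the
critical gauge is
\[
\varphi(r)=\sqrt{r\log\log(1/r)},\qquad 0<r\le e^{-e},
\]
continued as a constant for larger $r$.

\subsection{} At the critical gauge the amplitude of the signal matters.
For $0<c<\infty$, let $\MM_c$ be the class of finite \emph{positive}
measures $\mu$ such that
\begin{equation}\label{eq:density}
\limsup_{I\ni x,\ |I|\to0}\frac{\mu(I)}{\varphi(|I|)}\ge c
\qquad\text{for $\mu$-almost every $x$},
\end{equation}
where $I$ runs over closed arcs. By the density theorem for Hausdorff
measures, $\MM_c$ contains the restriction of $c\,\HH^\varphi$ to any
Borel set of finite $\HH^\varphi$ measure. Thus $c$ is a signal-to-noise
ratio. We determine its critical values, which turn out to be different
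for the two problems.

\begin{theorem}\label{thm:sharp}\quad
\begin{enumerate}
\item $\MM_c\setminus\{0\}$ admits detection if and only if $c>1$.
\item $\MM_c$ admits recovery if and only if $c>2/\sqrt\pi=1.128\ldots$
\item There is no $c$ for which $\MM_c$ admits uniform recovery.
\end{enumerate}
\end{theorem}

The negative statements are proved in Section~\ref{sec:lower}, and the
positive ones in Sections~\ref{sec:detect} and~\ref{sec:recover}. Parts
(ii) and (iii) show that recovery does not imply uniform recovery. This
answers another question, raised in \cite[Section 9.2]{LPP}.

\section{Notation and related works}\label{sec:notation}

\subsection{} For real $v\in L^2(\T)$ put
$\xi(v)=\sum\widehat v(-n)\xi_n$, and let $\xi(I)=\xi(\1_I)$. The real and
imaginary parts of this process are independent white noises. We write
$W=\Re\xi$, so that $\e W(v)W(w)=\langle v,w\rangle$.

By \cite[Lemma 4.3]{LPP}, for each closed set $I$ there is a Borel
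functional $y\mapsto y(I)$ on $\C^\Z$ which, almost surely, takes the
value $\mu(I)+\xi(I)$ at $y=\mu+\xi$ for all $\mu$ simultaneously.
Subtracting the functional of an endpoint gives the same for half-open
arcs. Our procedures use countably many of these functionals, and output
$0$ when a required limit does not exist. They may also use auxiliary
random variables independent of $\xi$. By Fubini's theorem, averaging the
output over these variables gives a deterministic Borel map with the same
almost sure value.

We denote by $\D_k$ the family of half-open dyadic arcs of \emph{rank}
$k$, that is, of length $2^{-k}$. Hausdorff measures are defined through
covers by non-degenerate arcs. Since $h$ is monotone, \eqref{eq:test}
holds for some (respectively, every) $\lambda>0$ if and only if the same
is true of
\begin{equation}\label{eq:series}
\sum_k\exp\big(-\lambda\,2^kh(2^{-k})^2\big)<\infty.
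\end{equation}
We write $\|\mu\|$ for the total variation norm of a measure, and
$\TV(X,X')=\sup_A|\p(X\in A)-\p(X'\in A)|$. The letter $\zeta$ denotes a
real $N(0,1)$ variable and $\Phi$ its distribution function. Random
signals are always independent of $\xi$.

\subsection{} The closest earlier result is Theorem~A. In \cite{LPP},
recovery is obtained from a union bound over small unions of dyadic arcs,
and non-detection from a second moment computation for a random Cantor
measure. We keep the principle of randomizing the signal, but use
different recovery maps and different random measures. The singularity of
Brownian motion with one particular random drift was studied by Davis and
Monroe \cite{DM} and by Yaskov \cite{Y}. The function $\varphi$ is also
known as the exact gauge of the Brownian zero set \cite{TW}.

At a single scale our problems resemble the detection of sparse mixtures
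\cite{IS,DJ} and the estimation of the sum of a sparse vector \cite{CCT}.
Thresholding at twice the amplitude, as in Section~\ref{sec:detect}, is
familiar from \cite{DJ}. An iterated logarithm appears as the price of an
unknown scale in Spokoiny's work \cite{Sp}. Truncation is a classical tool
of robust estimation \cite{Hu}. Producing indistinguishable priors by
duality goes back at least to \cite{LNS}, and Polyanskiy and Wu \cite{PW}
combine it with complex analysis, as we do in Lemma~\ref{lem:decoy}.
Section~\ref{sec:recover} uses Stein's integration by parts and the
Chebyshev approximation of the OR function due to Nisan and Szegedy
\cite{NS}.

\section{Recovery via iterated truncation}\label{sec:trunc}

\subsection{} We estimate $\mu(T)$ by estimating the noise $\xi(T)$ and
subtracting it. Given $\delta>0$, let $P_k$ be the nearest point
projection of $\C$ onto the disc $\{|z|\le\delta h(2^{-k})\}$. It is odd
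and $1$-Lipschitz. For $N\le M$ define, from fine scales to coarse ones,
\begin{align*}
G(I)&=P_M(y(I)), && I\in\D_M,\\
G(I)&=P_k\big(G(I')+G(I'')\big), && I\in\D_k,\quad N\le k<M,
\end{align*}
where $I',I''$ are the two halves of $I$. Put
$G^\delta_{N,M}(y)=\sum_{I\in\D_N}G(I)$ and $G^\delta_{N,N-1}(y)=y(\T)$.
The next two lemmas say that this statistic keeps the noise and discards
the signal.

\begin{lemma}\label{lem:noise}
We have
\[
\e\sup_{M\ge N}\big|G^\delta_{N,M}(\xi)-\xi(\T)\big|
\le\sqrt2\sum_{k\ge N}\exp\big(-\tfrac14\delta^22^kh(2^{-k})^2\big).
\]
\end{lemma}

\begin{proof}
If $P_M$ is omitted from the recursion defining $G^\delta_{N,M}(\xi)$, the
outcome is $G^\delta_{N,M-1}(\xi)$. Let $\Delta(I)$ be the difference
between the values at $I$ in these two recursions. It is an odd function
of the variables $\xi(Q)$, $Q\in\D_M$, $Q\subset I$. Hence the $\Delta(I)$
of any given rank are independent and centered. As $P_k$ is
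$1$-Lipschitz,
\[
\e|\Delta(I)|^2\le\e|\Delta(I')+\Delta(I'')|^2
=\e|\Delta(I')|^2+\e|\Delta(I'')|^2.
\]
With $s=\delta2^{M/2}h(2^{-M})$, and using $\p(|\xi_0|>t)=e^{-t^2/2}$, we
get
\[
\e\big|G^\delta_{N,M}(\xi)-G^\delta_{N,M-1}(\xi)\big|^2
\le\sum_{I\in\D_M}\e|\Delta(I)|^2=\e(|\xi_0|-s)_+^2\le2e^{-s^2/2}.
\]
Take square roots and sum over $M\ge N$.
\end{proof}

\begin{lemma}\label{lem:signal}
Almost surely, for every $\mu$ and all disjoint dyadic arcs
$I_1,\dots,I_n$ with ranks in $[N,M]$,
\[
\big|G^\delta_{N,M}(\mu+\xi)-G^\delta_{N,M}(\xi)\big|
\le2\delta\sum_ih(|I_i|)+|\mu|\Big(\T\setminus\bigcup_iI_i\Big).
\]
\end{lemma}

\begin{proof}
The two values at $I_i$ lie in a disc of radius $\delta h(|I_i|)$. The two
values at an arc $Q\in\D_M$ differ by at most $|\mu|(Q)$. The discrepancy
at an arc of smaller rank is at most the sum of the discrepancies at its
halves.
\end{proof}

\subsection{Proof of the positive statements in Theorem~\ref{thm:gauge}}
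In case (i) let $\delta_j=2\sqrt\lambda$ for all $j$, where $\lambda$
satisfies \eqref{eq:series}. In case (ii) let $\delta_j=1/j$. Choose $N_j$
so that the bound in Lemma~\ref{lem:noise} for $\delta_j,N_j$ is at most
$2^{-j}$, and write $G_{j,M}=G^{\delta_j}_{N_j,M}$. Almost surely,
\begin{equation}\label{eq:noise}
\sup_{M\ge N_j}|G_{j,M}(\xi)-\xi(\T)|\to0,\qquad j\to\infty.
\end{equation}

Let $\mu$ belong to the class in question and let $\eps>0$. There is a
Borel set $E$ with $|\mu|(\T\setminus E)<\eps$, such that $\HH^h(E)$ is
zero in case (i) and finite in case (ii). Any arc is covered by three
dyadic arcs which are not longer than it. So $E$ can be covered by
disjoint dyadic arcs $I_i$ of rank at least $N_j$ with
$\sum h(|I_i|)\le3\HH^h(E)+\eps$. Finitely many of them contain all but
$2\eps$ of the mass of $|\mu|$. By Lemma~\ref{lem:signal},
\[
\limsup_{M\to\infty}|G_{j,M}(\mu+\xi)-G_{j,M}(\xi)|
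\le2\delta_j(3\HH^h(E)+\eps)+2\eps.
\]
Let $j\to\infty$ and then $\eps\to0$. In view of \eqref{eq:noise}, the
Borel map
\[
y\mapsto y(\T)-\lim_{j\to\infty}\limsup_{M\to\infty}G_{j,M}(y),
\]
with the upper limit taken separately in the real and imaginary parts,
sends $\mu+\xi$ to $\widehat\mu(0)$. The exceptional event does not depend
on $\mu$. The other coefficients are found by shifting $y$, since
multiplication by $e^{-2\pi inx}$ preserves both classes. \qed

\section{Non-detection and non-recovery via Poisson sums}\label{sec:lower}

\subsection{} We shall repeatedly replace a density by a random sum of
narrow bumps, spread over many scales. The following lemma controls the
effect on the observation. Let $V$ be a finite set of real functions in
$L^2(\T)$. For $\Lambda:V\to[0,\infty)$ put $X_\Lambda=\sum_vN_v\,v$,
where the $N_v$ are independent Poisson variables with means $\Lambda(v)$.

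\begin{lemma}\label{lem:poisson}
Let $\Delta=\Lambda_1-\Lambda_0$ and $d=\sum_v\Delta(v)v$. Then
\[
\TV(X_{\Lambda_1}+\xi,\;X_{\Lambda_0}+d+\xi)^2\le
\sum_{v,w\in V}\Delta(v)\Delta(w)
\big(e^{\langle v,w\rangle}-1-\langle v,w\rangle\big).
\]
\end{lemma}

\begin{proof}
Fix a Borel set $A$, and for $x$ in the span of $V$ let
$\Psi(x)=\p(x+\xi\in A)$. By the Cameron--Martin formula,
\[
\Psi(x+v)=\e\big[\1_A(x+\xi)e^{W(v)-\|v\|_2^2/2}\big],\qquad
\partial_v\Psi(x)=\e\big[\1_A(x+\xi)W(v)\big].
\]
If $N$ is Poisson with mean $s$ and $F$ is bounded, then
$\frac{d}{ds}\e F(N)=\e[F(N+1)-F(N)]$. So for
$Y_s=X_{\Lambda_0+s\Delta}+(1-s)d+\xi$, $0\le s\le1$, we obtain
\[
\frac{d}{ds}\p(Y_s\in A)=\e[\1_A(Y_s)S],\qquad
S=\sum_v\Delta(v)\big(e^{W(v)-\|v\|_2^2/2}-1-W(v)\big).
\]
This derivative has modulus at most $(\e S^2)^{1/2}$, and $\e S^2$ equals
the double sum in the statement.
\end{proof}

\subsection{The random measures}
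Let $\kappa(\theta)=(\theta^n/\sqrt{n!})_{n\ge0}\in\ell^2$, so that
$\|\kappa(\theta)\|^2=e^{\theta^2}$. Fix a gauge $h$.

\begin{definition}
Let $t>0$ and $a_k=t\,2^{k/2}h(2^{-k})$. We call $t$ \emph{admissible} if
there are finitely supported real signed measures $\rho_k$ on
$(a_k,\infty)$ and numbers $\gamma_k>0$ such that
\[
\|\rho_k\|\to0,\qquad
\Big\|\kappa(a_k)-\int\kappa\,d\rho_k\Big\|\le\gamma_k,\qquad
\sum_k\gamma_k^{-2}=\infty.
\]
We call $t$ \emph{strongly admissible} if one can take all $\rho_k=0$,
that is, if $\sum e^{-a_k^2}=\infty$.
\end{definition}

\begin{lemma}\label{lem:step}
Let $t$ be admissible, and let $0<\eps<1$, $F>0$ and a rank $L$ be given.
There is a random step function $\nu$, equal to zero if $t$ is strongly
admissible, with the following property. For every $f:\T\to[0,F]$ which is
constant on the arcs of $\D_L$, there is a random function $f'$ with
finitely many possible values such that
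\begin{enumerate}
\item $f'$ is a finite sum of terms $\alpha|I|^{-1}\1_I$, where $I$ is a
dyadic arc of rank greater than $L$ and $\alpha\ge t\,h(|I|)$;
\item $\sum_{J\in\D_L}\big|\int_J(f'-f)\big|\le\eps$;
\item $\TV(f'+\xi,\;f+\nu+\xi)\le\eps$.
\end{enumerate}
\end{lemma}

It is essential here that the law of $\nu$ does not depend on $f$.

\begin{proof}
Let $k$ range over $[L',L'']$, where $L<L'<L''$ will be chosen below. Let
the weights $m_k$ be proportional to $\gamma_k^{-2}$, with sum one. Put
$e_I=|I|^{-1/2}\1_I$ and $\sigma_k=\delta_{a_k}-\rho_k$. Take for $V$ the
functions $\theta e_I$ with $I\in\D_k$ and $\theta$ in the support of
$\sigma_k$. Writing $f(I)$ for the value of $f$ on $I$, set
\[
\Lambda_0(\theta e_I)=m_kF\,\frac{|I|^{1/2}}{\theta}\,|\rho_k|(\{\theta\}),
\qquad
\Delta(\theta e_I)=m_kf(I)\,\frac{|I|^{1/2}}{\theta}\,\sigma_k(\{\theta\}).
\]
Then $\Lambda_1=\Lambda_0+\Delta\ge0$. Let $\nu=X_{\Lambda_0}$. Since
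$\int\theta e_I=\theta|I|^{1/2}\ge t\,h(|I|)$, the function
$X_{\Lambda_1}$ satisfies (i).

Put $\omega=\sup_{k\ge L'}\|\rho_k\|$. The contribution of the terms with
$\theta=a_k$ to $\int_JX_{\Lambda_1}$ has mean $\int_Jf$ and variance at
most $Ft\,h(2^{-L'})$. The remaining terms have expected total integral at
most $2F\omega$. Also $d=f\cdot(1-\sum m_k\rho_k(\R))$, whence
\[
\TV(d+\nu+\xi,\;f+\nu+\xi)\le\|d-f\|_2\le F\omega.
\]
Fix $L'$, independently of $f$, so large that $F\omega\le\eps/3$ and
$X_{\Lambda_1}$ satisfies (ii) with probability greater than $1-\eps/3$.

With $c_{k,n}=\int\theta^{n-1}d\sigma_k$, the double sum in
Lemma~\ref{lem:poisson} equals
\[
\sum_{k,l}m_km_l\sum_{n\ge2}\frac{c_{k,n}c_{l,n}}{n!}
\sum_{I\in\D_k,\,J\in\D_l}f(I)f(J)(|I||J|)^{1/2}\langle e_I,e_J\rangle^n.
\]
Only the $2^{\max(k,l)}$ nested pairs contribute to the innermost sum, and
for them $\langle e_I,e_J\rangle=2^{-|k-l|/2}$. As $n\ge2$, this sum lies
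between $0$ and $F^22^{-|k-l|/2}$. Moreover
$\sum_{n\ge2}c_{k,n}^2/n!\le\gamma_k^2$. Hence the whole expression is at
most
\[
F^2\sum_{k,l}m_k\gamma_k\,m_l\gamma_l\,2^{-|k-l|/2}
\le6F^2\sum_km_k^2\gamma_k^2
=6F^2\Big(\sum_{k=L'}^{L''}\gamma_k^{-2}\Big)^{-1}.
\]
Choose $L''$ to make this less than $(\eps/3)^2$. Finally, let $f'$ be
$X_{\Lambda_1}$ conditioned on a finite set of outcomes which satisfy (ii)
and have total probability at least $1-\eps/3$.
\end{proof}

\begin{proposition}\label{prop:prior}
Let $t_j$ be admissible numbers with $t_j\to c\in(0,\infty]$. There are
random positive measures $\mu^1,\mu^2$ such that
\begin{enumerate}
\item $|\mu^i(\T)-i|\le1/8$, and $\mu^i$ is carried by a Borel set $E$
with $\HH^h(E)\le3/c$, at each point $x$ of which
$\limsup_{I\ni x,\,|I|\to0}\mu^i(I)/h(|I|)\ge c$;
\item $\TV(\mu^1+\xi,\mu^2+\xi)<1$;
\item $\TV(\mu^1+\xi,\xi)<1$, if all the $t_j$ are strongly admissible.
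\end{enumerate}
\end{proposition}

\begin{proof}
Start with the constant functions $f^i_0=i$, $i=1,2$, and $L_0=0$. At
stage $j\ge1$ apply Lemma~\ref{lem:step} with $t_j$, $L_{j-1}$,
\[
\eps_j=2^{-j-3}\min\big(\{1\}\cup\{t_l\,h(2^{-L_l}):1\le l<j\}\big),
\]
and a common bound $F$ for the finitely many possible values of
$f^1_{j-1}$ and $f^2_{j-1}$. This gives a random function $\nu_j$, the
same for $i=1,2$, and the conditional law of $f^i_j$ given $f^i_{j-1}$.
Let $L_j>L_{j-1}$ bound the ranks of all arcs that can occur at this
stage.

We drop the index $i$ for the moment. Put $\delta_j=\sum_{l>j}\eps_l$, so
that $\delta_j\le2^{-j-3}$, and also $\delta_j\le2^{-j}t_jh(2^{-L_j})$ for
$j\ge1$. By Lemma~\ref{lem:step}(ii), $|\int_A(f_l-f_j)|\le\delta_j$
whenever $l\ge j$ and $A$ is a union of arcs of $\D_{L_j}$. Hence
$f_j\,dx$ converges weakly to a measure $\mu$ with $|\mu(\T)-f_0|\le1/8$.

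Let $U_j$ be the union of the closures of the arcs occurring in $f_j$. For
each such arc $I$, weak convergence gives
\[
\mu(\overline I)\ge(1-2^{-j})\,t_j\,h(|I|),
\]
and likewise $\mu(\T\setminus U_j)\le2\delta_j$. The sum of $h(|I|)$ over
these arcs is at most $t_j^{-1}\int f_j\le3/t_j$. Thus
$E=\bigcup_n\bigcap_{j\ge n}U_j$ has the properties in (i).

Adding an independent variable does not increase total variation distance.
Taking the $\nu_j$ independent, we get by induction
\[
\TV(f^i_j+\xi,\;f^i_0+\nu_1+\dots+\nu_j+\xi)\le\eps_1+\dots+\eps_j\le1/8.
\]
Both $\TV(f_0^1+\xi,f_0^2+\xi)$ and $\TV(f_0^1+\xi,\xi)$ equal
$\TV(\zeta+1,\zeta)<1/2$. So $\TV(f^1_j+\xi,f^2_j+\xi)\le3/4$, and if all
$\nu_j$ vanish then also $\TV(f^1_j+\xi,\xi)\le3/4$. These bounds pass to
the limit, because total variation distance is lower semicontinuous under
weak convergence of laws on $\C^\Z$.
\end{proof}

\subsection{An extremal problem}
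The constant $2/\sqrt\pi$ comes from the next lemma. Informally, bumps of
height $a$ can be imitated by higher bumps of negligible total mass.

\begin{lemma}\label{lem:decoy}
Let $a\ge3$ and $b=a+1$. There is a finitely supported real signed measure
$\rho$ on $[b,\infty)$ such that
\[
\|\rho\|\le\eta:=\exp\big(-\tfrac23\sqrt b\,\big),\qquad
\Big\|\kappa(a)-\int\kappa\,d\rho\Big\|\le e^{\pi b^2/8}.
\]
\end{lemma}

\begin{proof}
For $x$ in the unit ball of the real space $\ell^2$, let
$p(\theta)=\sum x_n\theta^n/\sqrt{n!}$ and $S=\sup_{[b,\infty)}|p|$. The
function $p$ is entire and $|p(\theta)|\le e^{|\theta|^2/2}$. By the
Hahn--Banach theorem, the distance from $\kappa(a)$ to the convex set of
vectors $\int\kappa\,d\rho$ with $\|\rho\|\le\eta$ equals
$\sup_x(p(a)-\eta S)$. Since $\eta<1$, it suffices to prove, when
$S<\infty$, that
\begin{equation}\label{eq:PL}
|p(a)|\le\eta\max(S,e^{\pi b^2/8}).
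\end{equation}

On the slit half-plane $\Omega=\{\Re s>b^2/2\}\setminus[b^2,\infty)$
define, with principal branches,
\[
V(s)=\frac12\int_{b^2}^s\sqrt{\frac{b^2-z}{z}}\,dz,\qquad
H(s)=p(\sqrt s)\,e^{-V(s)}.
\]
On both sides of the slit $\Re V=0$, so $|H|\le S$ there. On the line
$\Re z=b^2/2$ the integrand is $\bar z/|z|$, so $\Re V(s)-|s|/2$ is
constant along this line. Since
\[
V(b^2/2)=-\int_{b/\sqrt2}^b\sqrt{b^2-\theta^2}\,d\theta
=\frac{b^2}4-\frac{\pi b^2}8,
\]
the constant is $-\pi b^2/8$, and $|H|\le e^{\pi b^2/8}$ on the line.

We have $|H(s)|\le e^{O(|s|)}$. The Phragm\'en--Lindel\"of principle,
applied in the two quadrants into which the real axis divides $\Omega$,
shows that $H$ is bounded. The maximum principle for bounded functions
then gives $|H|\le\max(S,e^{\pi b^2/8})$ in $\Omega$. Now $a^2\in\Omega$
and $V(a^2)=-\int_a^b\sqrt{b^2-\theta^2}\,d\theta\le-\frac23\sqrt b$,
which proves \eqref{eq:PL}.
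\end{proof}

\subsection{Proof of the negative statements in Theorems~\ref{thm:gauge}
and~\ref{thm:sharp}}
By Fubini's theorem, a class containing all values of $\mu^1$ cannot admit
detection if $\TV(\mu^1+\xi,\xi)<1$.

If the series \eqref{eq:series} diverges for every $\lambda$, then every
$t$ is strongly admissible. Proposition~\ref{prop:prior} with $t_j=j$
gives $\mu^1\in\NN_h\setminus\{0\}$. If the series diverges for one
$\lambda$, take $t_j=\sqrt\lambda$ to get $\mu^1\in\Sg_h\setminus\{0\}$.
This completes the proof of Theorem~\ref{thm:gauge}.

Now let $h=\varphi$, so that $a_k^2=t^2\log(k\log2)$ for large $k$. Then
$t=1$ is strongly admissible, and we obtain
$\mu^1\in\MM_1\setminus\{0\}$ with $\TV(\mu^1+\xi,\xi)<1$. As $\MM_c$
decreases with $c$, detection is impossible for all $c\le1$.

The same measure proves Theorem~\ref{thm:sharp}(iii). Suppose that a map
recovers all of $\MM_c$ whenever the noise lies in a Borel set $A$ of
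probability one. With positive probability both $\xi$ and
$\xi'=\mu^1+\xi$ lie in $A$. But $c\mu^1+\xi'=(c+1)\mu^1+\xi$, while
$c\mu^1$ and $(c+1)\mu^1$ are distinct elements of $\MM_c$. This is a
contradiction.

Finally, by Lemma~\ref{lem:decoy} every $t<2/\sqrt\pi$ is admissible, with
\[
\gamma_k^2=e^{\pi(a_k+1)^2/4}=k^{\pi t^2/4+o(1)}
\]
for large $k$. Taking $t_j\uparrow2/\sqrt\pi$ we get
$\mu^1,\mu^2\in\MM_{2/\sqrt\pi}$ with $\mu^1(\T)<3/2<\mu^2(\T)$. A
recovery map would make the laws of $\mu^1+\xi$ and $\mu^2+\xi$ mutually
singular, contrary to Proposition~\ref{prop:prior}(ii). So recovery is
impossible for $c\le2/\sqrt\pi$. \qed

\section{Detection at the critical gauge}\label{sec:detect}

\subsection{Reduction to independent observations}
From now on $\mu$ is positive, and we use only
$Y(I)=\Re y(I)=\mu(I)+W(I)$. Dyadic arcs would lose a constant factor, so
we use a finite family of shifted grids.

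Fix a large integer $q$. A \emph{grid} $\Gamma$ is specified by integers
$q\le m<q^2$ and $0\le i<q-1$. Its level $\Gamma_k$, $k\ge0$, is the
partition of $\T$ into half-open arcs of length $r_k=1/(mq^k)$, one of
which starts at $i/(m(q-1))$. For $I\in\Gamma_k$, $k\ge1$, with parent
$I^*\in\Gamma_{k-1}$, put
\[
\eta_I=\frac{\mu(I)-\mu(I^*)/q}{\sqrt{r_k}},\qquad
Z_I=\frac{Y(I)-Y(I^*)/q}{\sqrt{r_k}}+\frac{\zeta_{I^*}}{\sqrt q},
\]
where the $\zeta_{I^*}$ are auxiliary independent $N(0,1)$ variables.

Within one grid, \emph{the $Z_I$ are independent and
$Z_I\sim N(\eta_I,1)$}. Indeed, the first terms are uncorrelated for arcs
with different parents. For children $I,J$ of one parent their covariance
is $\1_{\{I=J\}}-1/q$, and the second terms add $1/q$. We also note that
\begin{equation}\label{eq:l1}
\sum_{I\in\Gamma_k}|\eta_I|\le2\|\mu\|\,r_k^{-1/2}.
\end{equation}
We write $\eta_k(x)$ and $Z_k(x)$ for the values at the arc
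$I_k(x)\in\Gamma_k$ containing $x$.

Fix $0<b<c$, and from now on let $a_k=b\sqrt{\log k}$. Call $I\in\Gamma_k$
\emph{heavy} if
\[
\eta_I\ge a_k\qquad\text{and}\qquad\sqrt{r_k}\,\eta_I\ge\mu(I)/2.
\]
Let $E_\Gamma$ be the set of points lying in infinitely many heavy arcs of
$\Gamma$.

\begin{lemma}\label{lem:grid}
If $q\ge q_0(b,c)$, then every $\mu\in\MM_c$ is carried by
$\bigcup_\Gamma E_\Gamma$.
\end{lemma}

\begin{proof}
Consecutive numbers of the form $mq^k$ have ratio at most $1+1/q$. Since
$q^k\equiv1\pmod{q-1}$, the endpoints of $\Gamma_k$ form the set
$r_k(\Z+i/(q-1))$. Therefore every short closed arc $I$ lies in a grid arc
of length $(1+O(1/q))|I|$.

Let $b<c'<c$, let $q$ be large, and let $x$ satisfy the inequality in
\eqref{eq:density}. As there are finitely many grids, in one of them the
numbers $\theta_k=\mu(I_k(x))/\sqrt{r_k}$ satisfy
$\theta_k\ge c'\sqrt{\log k}$ infinitely often. For such a $k$ choose
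$j\le k$ with $\theta_j=\max_{l\le k}\theta_l$. Then $j\to\infty$ as
$k\to\infty$, we have $\theta_j\ge c'\sqrt{\log j}$, and
\[
\eta_j(x)=\theta_j-q^{-1/2}\theta_{j-1}\ge(1-q^{-1/2})\theta_j.
\]
So $I_j(x)$ is heavy, provided that $1-q^{-1/2}\ge\max(1/2,b/c')$.
\end{proof}

\subsection{Proof of part (i) of Theorem~\ref{thm:sharp}}
Let $1<b<c$, and take $q$ as in Lemma~\ref{lem:grid}. For large $k$ write
$a=a_k$ and
\[
G(z)=(|z|-2a)_+,\qquad m(\theta)=\e G(\theta+\zeta)-\e G(\zeta).
\]
The function $m$ is even and convex, $m(0)=0$, and
\[
m(a)\ge\p(\zeta>a+1)-\e G(\zeta)=e^{-a^2/2+O(a)}.
\]
Let $g_k=a\,(G-\e G(\zeta))/m(a)$. By convexity, $\e g_k(\theta+\zeta)$ is
non-negative, and is at least $\theta$ if $\theta\ge a$. Since $G$ is
$1$-Lipschitz, $\var g_k(\theta+\zeta)\le e^{a^2+O(a)}$ for all $\theta$.
For $|\theta|\le1$ we have the better bound
\[
\var g_k(\theta+\zeta)\le e^{a^2+O(a)}\,\e(|\zeta|-2a+1)_+^2
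\le e^{-a^2+O(a)}.
\]

In each grid consider the independent variables
$S_k=\sqrt{r_k}\sum_{I\in\Gamma_k}g_k(Z_I)$. By \eqref{eq:l1}, at most
$2\|\mu\|r_k^{-1/2}$ arcs have $|\eta_I|>1$. Hence
\[
\var S_k\le k^{-b^2+o(1)}+2\|\mu\|\,r_k^{1/2}\,k^{b^2+o(1)}.
\]
This is summable, so $\sum(S_k-\e S_k)$ converges almost surely.

If $\mu=0$ then $\e S_k=0$. If $\mu\in\MM_c\setminus\{0\}$, choose a grid
with $\mu(E_\Gamma)>0$. By the Borel--Cantelli lemma the sum of $\mu(I)$
over its heavy arcs diverges. Each heavy arc contributes at least
$\mu(I)/2$ to $\e S_k$, so $\sum\e S_k=\infty$. We therefore obtain a
detection map by announcing a signal when $\sum S_k$ diverges in some
grid. \qed

\section{Recovery at the critical gauge}\label{sec:recover}

\subsection{} The statistic of the previous section counts a portion of
mass each time it lies in a heavy arc. For recovery it must be counted
once. We shall build from the observations a random function which is
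small with respect to Lebesgue measure and has mean close to $1$ on
$E_\Gamma$, and integrate it against $Y$. The building block is the
following counterpart of Lemma~\ref{lem:decoy}.

\begin{lemma}\label{lem:switch}
Let $0<\beta<\pi/4$. There is a constant $C$ such that, for all large $a$,
some $C^1$ function $f:\R\to\R$ has the following properties.
\begin{enumerate}
\item The function $p(\theta)=\e f(\theta+\zeta)$ satisfies $0\le p\le1$,
$p(0)=0$, and $p(\theta)\ge1/81$ for $|\theta|\ge a$.
\item $\e[f(\zeta)^2+f'(\zeta)^2]\le e^{-\beta a^2}$.
\item $|f|+|f'|\le\exp(a^C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to find $f_0$ satisfying (ii) and (iii), such that
$p_0(\theta)=\e f_0(\theta+\zeta)$ obeys
\begin{equation}\label{eq:p0}
|p_0|\le3,\qquad p_0(0)=0,\qquad p_0(\theta)\ge1/3\quad(|\theta|\ge a).
\end{equation}
Indeed, take such an $f_0$ for the parameter $a/\sqrt2$, and put
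\[
f(z)=\frac19\,\e\Big[f_0\Big(\frac{z+\zeta'}{\sqrt2}\Big)
f_0\Big(\frac{z-\zeta'}{\sqrt2}\Big)\Big],
\]
where $\zeta'$ is an independent copy of $\zeta$. The variables
$(\zeta\pm\zeta')/\sqrt2$ are independent and standard. So
$p(\theta)=p_0(\theta/\sqrt2)^2/9$, and (ii) follows from Jensen's
inequality. Property (iii) is clear.

\emph{Step 1: a function of small norm.} Fix $4\beta/\pi<\tau<1$, and let
$A=\tau a^2/2$ and $D=a^{3/2}$. For complex $|w|\le\tau$ and real $z$ let
\[
g_w(z)=(1+w)^{-1/2}\exp\Big(\frac{wz^2}{2(1+w)}\Big),\qquad
g(z)=\frac1{2\pi i}\int g_{i\tau t}(z)\,e^{-iA\artanh t-Dt^2}\,\frac{dt}t,
\]
where the integral is over the lower unit semicircle, from $-1$ to $1$. On
this path $\Im\artanh t=-\pi/4$. Also
$\Re\frac{w}{1+w}\le\frac\tau{1+\tau}$. Therefore
\begin{equation}\label{eq:g}
|g(z)|+|g'(z)|\le C(1+|z|)\,e^{-\pi A/4+D}\,e^{\alpha z^2},\qquad
\alpha=\frac{\tau}{2(1+\tau)}<\frac14.
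\end{equation}
Moving the path to $[-1,1]$, with half a residue at the origin, shows that
$g$ is real:
\begin{equation}\label{eq:greal}
g(z)=\frac12+\frac1\pi\int_0^1
\Im\big[g_{i\tau t}(z)e^{-iA\artanh t}\big]e^{-Dt^2}\,\frac{dt}t.
\end{equation}

\emph{Step 2: a cutoff.} Choose $s>1$ with $2s\arctan\tau<\pi/2$, and let
$\chi(z)=\exp(-(z^2/a^4)^s)$. This function is analytic off the imaginary
axis. In the sectors $|\arg(\pm z)|\le\arctan\tau$, both $\chi(z)$ and
$z\chi'(z)$ are bounded uniformly in $a$. For $w=i\tau t$, $0\le t\le1$,
we have
\[
\frac{wz^2}{2(1+w)}-\frac{(z-\theta)^2}2
=\frac{w\theta^2}2-\frac{(z-(1+w)\theta)^2}{2(1+w)}.
\]
The exponential of this expression has Gaussian decay in the sectors
between the lines $\R$ and $(1+w)\R$. Rotating the line of integration
gives $\e(\chi g_w)(\theta+\zeta)=e^{w\theta^2/2}m_w(\theta)$, where
\[
m_w(\theta)=\sqrt{\frac{1+w}{2\pi}}\int_\R
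\chi((1+w)u)\,e^{-(1+w)(u-\theta)^2/2}\,du.
\]
Differentiating in $t$ shows that $m_{i\tau t}(\theta)=m_0(\theta)+O(t)$,
uniformly in $\theta$ and $a$. Hence by \eqref{eq:greal},
\[
\e(\chi g)(\theta+\zeta)=m_0(\theta)\Big[\frac12+\frac1\pi\int_0^1
\sin\Big(\frac{\tau\theta^2t}2-A\artanh t\Big)e^{-Dt^2}\frac{dt}t\Big]
+O(D^{-1/2}).
\]
Replacing $\artanh t$ by $t$ costs $O(AD^{-3/2})=o(1)$, and extending the
resulting integral to $(0,\infty)$ costs $o(1)$. By Fourier inversion for
the law $N(0,2D)$ we obtain, uniformly in $\theta\in\R$,
\begin{equation}\label{eq:mean}
\e(\chi g)(\theta+\zeta)
=m_0(\theta)\,\Phi\Big(\frac{\tau(\theta^2-a^2)}{\sqrt{8D}}\Big)+o(1),
\qquad a\to\infty.
\end{equation}
Here $m_0(\theta)=\e\chi(\theta+\zeta)$ lies in $[0,1]$, and tends to $1$
uniformly for $|\theta|\le3a$.

\emph{Step 3: large arguments.} Let $\omega:\R\to[0,1]$ be smooth, equal
to $0$ for $|z|\le2a$ and to $1$ for $|z|\ge2a+1$, with $|\omega'|\le2$.
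Put
\[
f_0=\chi g+\omega-\e(\chi g+\omega)(\zeta).
\]
By \eqref{eq:g} the subtracted constant is $o(1)$, and
\[
\e[f_0(\zeta)^2+f_0'(\zeta)^2]\le Ce^{-\pi\tau a^2/4+2D}+Ce^{-2a^2}
\le e^{-\beta a^2}.
\]
Property (iii) follows from \eqref{eq:g} because $s>1$. Finally
\eqref{eq:p0} follows from \eqref{eq:mean}, since
$\e\omega(\theta+\zeta)\to1$ uniformly for $|\theta|\ge3a$.
\end{proof}

The function $f$ takes large values, so we can afford to multiply only a
few functions of this kind. The next lemma, essentially from \cite{NS},
provides a low degree substitute for the product $\prod(1-x_k)$.

\begin{lemma}\label{lem:or}
For every $K\ge1$ there is a multilinear polynomial
$R(x_1,\dots,x_K)=\sum_Sc_S\prod_{k\in S}x_k$ of degree at most
$2\lceil\sqrt K\rceil$, with $|c_S|\le2^{|S|}$ and $R(0)=1$, such that
\[
0\le R(x)\le1-\tfrac34\max_kx_k,\qquad x\in[0,1]^K.
\]
\end{lemma}

\begin{proof}
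Let $d=\lceil\sqrt K\rceil$ and let $T_d$ be the Chebyshev polynomial.
Then $T_d(1+1/K)\ge1+d^2/K\ge2$. Let $R$ be the multilinear polynomial
which agrees on $\{0,1\}^K$ with
\[
T_d\big(1+(1-\textstyle\sum x_k)/K\big)^2\big/\,T_d(1+1/K)^2.
\]
It equals $1$ at the origin and lies in $[0,1/4]$ at the other vertices.
M\"obius inversion gives $|c_S|\le2^{|S|}$. For $x\in[0,1]^K$, the value
$R(x)$ is the expectation of $R$ at independent Bernoulli variables with
means $x_k$, which yields the last assertion.
\end{proof}

\subsection{The estimator}
Let $c>2/\sqrt\pi$. We first split the observation. If $W'$ is an
auxiliary white noise, then
\[
(Y+\eps W')/\sqrt{1+\eps^2}\qquad\text{and}\qquad
(Y-\eps^{-1}W')/\sqrt{1+\eps^2}
\]
are independent observations of $\mu/\sqrt{1+\eps^2}$, with noise levels
$1$ and $1/\eps$. So, after decreasing $c$ slightly, we may assume that
besides $Y=\mu+W$ we have an independent observation $Y'$ of $\mu$ with
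some fixed noise level.

Choose $b<c$ and $\beta<\pi/4$ with $\delta:=\beta b^2-1>0$. Take $q$ from
Lemma~\ref{lem:grid}, and fix a grid $\Gamma$ and an arc $J$ of it. For
large $k$ let $f_k,p_k$ be given by Lemma~\ref{lem:switch} with $a=a_k$.
Below, constants may depend on these choices and on $\|\mu\|$, but not on
$x,k,n,N,M$.

Call $I\in\Gamma_k$ \emph{marked} if $Y'(I)>r_k^{1/4}$. By the
Borel--Cantelli lemma, almost surely $|Y'(I)-\mu(I)|\le r_k^{1/4}/2$ for
all large $k$ and all $I\in\Gamma_k$. For such $k$, the marked arcs have
total length at most $Cr_k^{3/4}$, and
\begin{equation}\label{eq:frostman}
\mu(I)\le2r_k^{1/4}\qquad\text{for every unmarked }I\in\Gamma_k.
\end{equation}
From now on all expectations are conditional on $Y'$, and $N$ is so large
that these facts hold for $k>2^N$.

Divide the levels into blocks $B_n=\{k:2^n<k\le2^{n+1}\}$. Let $K_n$ be
the set of points lying in no marked arc with level in $B_n$. With $R_n$
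the polynomial of Lemma~\ref{lem:or} in $2^n$ variables, define
\[
V_n(x)=\1_{K_n}(x)\,R_n\big((f_k(Z_k(x)))_{k\in B_n}\big),\qquad
U_{N,M}(x)=\prod_{n=N}^MV_n(x),
\]
and $U_{N,N-1}=1$. By multilinearity and independence, $v_n(x)=\e V_n(x)$
is obtained by replacing each $f_k(Z_k(x))$ with $p_k(\eta_k(x))$. Thus
\begin{equation}\label{eq:v}
0\le v_n\le1,\qquad
v_n\le1-\tfrac1{108}\ \text{ on heavy arcs with level in $B_n$}.
\end{equation}

Let $\nabla$ denote the gradient in the variables $Z_I$. The degree bound
and Lemma~\ref{lem:switch}(iii) give
$|V_n|+|\nabla V_n|\le\exp(Cn^C2^{n/2})$. Hence, for large $N$ and
$n\ge N$,
\begin{equation}\label{eq:H}
\prod_{l=N}^n\big(1+\sup|V_l|+\sup|\nabla V_l|\big)\le H_n:=\exp(2^{2n/3}).
\end{equation}
For a function $F$ of the $Z_I$ put $\|F\|_*^2=\e(F^2+|\nabla F|^2)$. If
$F$ and $G$ depend on disjoint sets of variables, then
$\|FG\|_*\le\|F\|_*\|G\|_*$.

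We next define the integral against $Y$. Let $u(x)$ be constant in $x$ on
the arcs of a level $\Gamma_L$ finer than $J$. Assume that each value
$u(Q)$, $Q\in\Gamma_L$, is a bounded $C^1$ function, with bounded
gradient, of the $Z_I$ of level at most $L$. For fixed auxiliary
variables, $u(Q)$ is a function of the independent unit variance Gaussians
$y_{Q'}=Y(Q')/\sqrt{r_L}$, $Q'\in\Gamma_L$. Put
\[
S(u)=\sqrt{r_L}\sum_{Q\in\Gamma_L,\ Q\subset J}
\Big(y_Q\,u(Q)-\frac{\partial u(Q)}{\partial y_Q}\Big).
\]
This is linear in $u$, and by the chain rule it is unchanged when $L$ is
increased.

We use the following standard consequence of Gaussian integration by parts
\cite[Proposition 1.3.1]{Nu}. If $\gamma$ is a standard Gaussian vector
and $F$ is a bounded $C^1$ vector field with bounded derivatives, then
\[
\e\big(\gamma\cdot F(\gamma)-\operatorname{div}F(\gamma)\big)^2
\le\e|F(\gamma)|^2+\e\sum_{i,j}(\partial_iF_j(\gamma))^2.
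\]
By orthogonality of martingale differences, the map $(y_Q)\mapsto(Z_I)$ is
a Euclidean contraction. So the gradient in the $y_Q$ is not longer than
the gradient in the $Z_I$, and we obtain
\begin{equation}\label{eq:stein}
\e\Big(S(u)-\int_Ju\,d\mu\Big)^2\le\int_\T\|u(x)\|_*^2\,dx.
\end{equation}
Our estimator is $S(1-U_{N,M})$. It is computed without knowledge of
$\mu$.

\subsection{Two error estimates}

\begin{lemma}\label{lem:leb}
For $M\ge N$ we have
$\int_\T\|U_{N,M-1}(x)-U_{N,M}(x)\|_*^2\,dx\le C2^{-\delta M}$.
\end{lemma}

\begin{proof}
Call $n$ \emph{good} for $x$ if $x\in K_n$ and $|\eta_k(x)|\le r_k^{1/4}$
for all $k\in B_n$, and \emph{bad} otherwise. By \eqref{eq:l1} and the
bound on the marked arcs, the set of $x$ for which $n$ is bad has Lebesgue
measure at most $C\sum_{k\in B_n}r_k^{1/4}\le C\exp(-2^n/6)$.

Let $n$ be good for $x$ and $k\in B_n$. Then
$\TV(Z_k(x),\zeta)\le r_k^{1/4}$. So by Lemma~\ref{lem:switch} both
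$\e f_k(Z_k(x))$ and $\|f_k(Z_k(x))\|_*^2$ lie between $0$ and
$\eps_k:=2k^{-1-\delta}$. Expanding $1-R_n$ and its partial derivatives
into monomials, and using $|c_S|\le2^{|S|}$, we get
\[
\|1-V_n(x)\|_*^2\le\Big[\prod_{k\in B_n}(1+8\eps_k)-1\Big]
+4\sum_{k\in B_n}\eps_k\prod_{l\in B_n}(1+8\eps_l)\le C2^{-\delta n}.
\]
In particular, the product of $\|V_n(x)\|_*$ over any set of good indices
is at most $C$.

The integrand in the lemma is $\|U_{N,M-1}(x)(1-V_M(x))\|_*^2$. If all
indices in $[N,M]$ are good, it is at most $C2^{-\delta M}$. If the last
bad index is $n<M$, it is at most $CH_n^22^{-\delta M}$ by \eqref{eq:H}.
If $M$ is bad, it is at most $H_M^2$. Hence the integral is bounded by
\[
C2^{-\delta M}\Big(1+\sum_nH_n^2e^{-2^n/6}\Big)+CH_M^2e^{-2^M/6}
\le C2^{-\delta M}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mu}
We have
$\e\sup_{M\ge N}\big|\int_J(U_{N,M}-\e U_{N,M})\,d\mu\big|\le C2^{-N}$.
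\end{lemma}

\begin{proof}
Let $\e_k$ denote conditional expectation given the $Z_I$ of level at most
$k$. For $k\in B_n$, $n\ge N$, put
$\Delta_k(x)=\e_kU_{N,n}(x)-\e_{k-1}U_{N,n}(x)$. Then
\begin{equation}\label{eq:mart}
U_{N,M}-\e U_{N,M}=\sum_{n=N}^M\sum_{k\in B_n}\Delta_k\,w_{n,M},\qquad
w_{n,M}=\prod_{n<l\le M}v_l.
\end{equation}
We have $|\Delta_k|\le2H_n$, and $\Delta_k$ vanishes on the marked arcs of
$\Gamma_k$. Given the coarser levels, $\Delta_k(x)$ is a centered function
of $Z_k(x)$. So $\Delta_k(x)$ and $\Delta_k(x')$ are orthogonal if $x,x'$
lie in different arcs of $\Gamma_k$. By \eqref{eq:frostman}, for any
non-random $w:\T\to[0,1]$,
\[
\e\Big(\int_J\Delta_k\,w\,d\mu\Big)^2
\le4H_n^2\sum_{I\in\Gamma_k\text{ unmarked}}\mu(I)^2\le CH_n^2r_k^{1/4}.
\]

The functions $w_{n,M}$ are non-random, lie in $[0,1]$ and decrease with
$M$. Grouping them according to their integrals gives, for any integer
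$\ell\ge1$, a net in $L^1(\mu)$ of mesh $\|\mu\|/\ell$ with at most
$\ell+1$ elements. With $\ell=\lceil r_k^{-1/16}\rceil$ we obtain
\[
\e\sup_{M\ge n}\Big|\int_J\Delta_k\,w_{n,M}\,d\mu\Big|
\le C(\ell+1)H_nr_k^{1/8}+\frac{2H_n\|\mu\|}{\ell}\le CH_nr_k^{1/16}.
\]
Since $r_k\le2^{-k}$, the sum of these bounds over $k\in B_n$ and $n\ge N$
is at most $C2^{-N}$. The lemma follows from \eqref{eq:mart}.
\end{proof}

\subsection{Proof of part (ii) of Theorem~\ref{thm:sharp}}
Write $1-U_{N,M}$ as the sum of $U_{N,n-1}-U_{N,n}$ over $N\le n\le M$,
and apply \eqref{eq:stein} and Lemma~\ref{lem:leb} to each term. Together
with Lemma~\ref{lem:mu} this gives
\[
\e\sup_{M\ge N}\Big|S(1-U_{N,M})-\int_J\Big(1-\prod_{n=N}^Mv_n\Big)d\mu\Big|
\le C2^{-\delta N/2}+C2^{-N}.
\]
The right-hand side is summable in $N$, so the supremum tends to zero
almost surely. The products $\prod_{n=N}^Mv_n$ lie in $[0,1]$ and are
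monotone in each of $M$ and $N$. Hence, almost surely,
\[
\lim_{N\to\infty}\limsup_{M\to\infty}S(1-U_{N,M})=\int_Jg_\Gamma\,d\mu,
\qquad g_\Gamma=1-\lim_{N\to\infty}\prod_{n\ge N}v_n.
\]
By \eqref{eq:v}, $0\le g_\Gamma\le1$, and $g_\Gamma=1$ on $E_\Gamma$.

We have thus recovered the values of the measure
$\sigma_\Gamma=g_\Gamma\mu$ on all arcs of $\Gamma$. They determine
$\sigma_\Gamma$ in a Borel way, since integrals of continuous functions
are limits of Riemann sums. It remains to combine the finitely many grids.
By Lemma~\ref{lem:grid}, $\max_\Gamma g_\Gamma=1$ $\mu$-almost everywhere.
The martingale convergence theorem therefore gives, for every dyadic arc
$J$,
\[
\mu(J)=\lim_{k\to\infty}\sum_{I\in\D_k,\ I\subset J}
\max_\Gamma\sigma_\Gamma(I).
\]
This recovers $\mu$, and completes the proof of Theorem~\ref{thm:sharp}.
\qed

\section{Remarks and open questions}

{\bf Complex measures at the critical gauge.} Theorem~\ref{thm:gauge}
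concerns complex measures, but Theorem~\ref{thm:sharp} is proved only for
positive ones. Its negative statements pass to the larger class of complex
measures with $|\mu|\in\MM_c$. Our recovery argument, however, uses
positivity in \eqref{eq:frostman}, where the observation $Y'(I)$ must
bound $|\mu|(I)$. Is $2/\sqrt\pi$ also the recovery threshold for the
larger class?

{\bf Constants for other gauges.} Suppose that the infimum $\lambda_0$ of
the numbers $\lambda$ satisfying \eqref{eq:test} is positive and finite,
and define $\MM_c$ with $h$ in place of $\varphi$. For $h=\varphi$ we have
$\lambda_0=1$. Are the two thresholds always $\sqrt{\lambda_0}$ and
$2\sqrt{\lambda_0/\pi}$, even if $h$ is irregular?

\end{document}
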